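\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\heading}[1]{\medskip\noindent{\bfseries #1.}}

\title[Growth spectrum by counting]{A counting approach to the growth spectrum of free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulon, Louvaris, Wise and Yehuda showed that if a free group or a surface group $G$ acts convex-cocompactly on a hyperbolic space, then every number in $[0,\omega_G]$ is the exponential growth rate of a subgroup.
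We give a short and elementary proof.
It rests on one counting estimate: a ball of radius $n$ contains at most $Cn^2e^{n\omega_H}$ elements of any coset of a subgroup $H$, where $C$ is independent of $H$.
In a separate section we also recover their theorem on general actions, without Patterson--Sullivan theory or rotating families.
\end{abstract}

\maketitle
\tableofcontents

% -------------------------------------------------------
\section{Introduction}
% -------------------------------------------------------

A basic way to compare a group with its subgroups is to count their orbit points in large balls.
Consider a proper isometric action of a group $G$ on a metric space $(X,d)$ with base point $o$.
The \emph{exponential growth rate} of a subgroup $H$ is
\begin{equation*}
	\omega_H=\limsup_{r\to\infty}\frac1r\ln\#\{h\in H : d(o,ho)\leq r\}.
\end{equation*}
The \emph{Poincar\'e series} $\cP_H(s)=\sum_{h\in H}e^{-s\,d(o,ho)}$ converges for $s>\omega_H$ and diverges for $s<\omega_H$.
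The growth rate is unchanged if one moves $o$, conjugates $H$, or passes to a finite index subgroup of $H$.
The \emph{growth spectrum} of a collection $\mathcal H$ of subgroups is
\begin{equation*}
	\Spec(\mathcal H,X)=\{\omega_H : H\in\mathcal H\}\subset[0,\omega_G],
\end{equation*}
and $\Spec(G,X)$ stands for the spectrum of the collection of all subgroups.

The spectrum need not be an interval.
For lattices of quaternionic hyperbolic spaces \cite{Cor90}, and for hyperbolic groups with Property~$(T)$ acting on their Cayley graphs \cite{CDS18}, it has a gap just below $\omega_G$.
Free groups have no such gap \cite{DFW19}.
For a free group acting on the Cayley graph of a basis, Louvaris, Wise and Yehuda used random graphs to show that the growth rates of finitely generated subgroups are dense in $[0,\omega_G]$ \cite{LWY24}.
They deduced that the spectrum is the whole interval \cite{LWY25}.
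Coulon \cite{Cou25} and Tim\'ar \cite{Tim26} then found deterministic proofs of the density statement.

\subsection{Main results}

Our purpose is to give a simple proof of the following generalization, which is the main theorem of Coulon, Louvaris, Wise and Yehuda \cite{CLWY26}.
An action of a finitely generated group is \emph{convex-cocompact} if its orbit map is a quasi-isometric embedding.

\begin{mthm}[\cite{CLWY26}]
\label{thm:main}
	Let $X$ be a proper, geodesic, hyperbolic space.
	Let $G$ be a finitely generated free group or a closed surface group, with a proper, isometric, convex-cocompact action on $X$.
	Then $\Spec(G,X)=[0,\omega_G]$, and the growth rates of the finitely generated free subgroups of $G$ are dense in this interval.
\end{mthm}

The proof is contained in Sections~\ref{sec:cosets}--\ref{sec:surface}.
It quotes only the Morse Lemma, the residual finiteness of free groups, and textbook properties of subgroups of surface groups.

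The same article has a second theorem, about arbitrary proper actions.
We reprove it in Section~\ref{sec:general}, which plays no role in the proof of Theorem~\ref{thm:main}.
The action of $G$ is called \emph{divergent} if $\cP_G(\omega_G)=\infty$.

\begin{mthm}[\cite{CLWY26}]
\label{thm:general}
	Consider a proper, isometric, non-elementary action of a group $G$ on a proper, geodesic, hyperbolic space $X$, with $\omega_G<\infty$.
	Let $\cF$ be the collection of convex-cocompact free subgroups of $G$, and let $\omega_\cF=\sup\Spec(\cF,X)$.
	Then
	\begin{enumerate}
		\item the closure of $\Spec(\cF,X)$ is $[0,\omega_\cF]$;
		\item $[0,\omega_\cF]\subset\Spec(G,X)$;
		\item $\omega_\cF\geq\omega_G/2$, and $\omega_\cF>\omega_G/2$ if the action is divergent.
	\end{enumerate}
\end{mthm}

The assumptions that the action is non-elementary and that $\omega_G$ is finite are implicit in \cite{CLWY26}.

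\subsection{The counting approach}

The proof of Theorem~\ref{thm:main} in \cite{CLWY26} has four separate ingredients.
Density is obtained by subdividing the edges of a graph with large girth.
Subgroups are combined by a quantitative ping-pong argument in $X$.
Conformal densities are used to pass to an increasing union.
Finally, the surface case relies on the theorem that a normal subgroup with amenable quotient has full growth rate.

We derive everything from the single inequality
\begin{equation}
\label{eqn:intro}
	\#\{g\in xHy : d(o,go)\leq n\}\leq Cn^2e^{n\omega_H},
\end{equation}
in which $C$ depends neither on the subgroup $H$ nor on $x,y\in G$.
It is proved by double counting (Proposition~\ref{res:cosets}) and is used in three ways.
\begin{itemize}
	\item Since balls are finite, it shows at once that growth rates are continuous along increasing unions.
	\item It shows that the growth rate of a Stallings graph barely changes when one adds an edge at a vertex carrying no short loop.
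	By adding edges one at a time, we obtain \emph{nested} finitely generated subgroups of a free group whose growth rates tend to a prescribed number.
	One construction thus gives both conclusions of Theorem~\ref{thm:main}.
	\item A ball of radius $n$ meets only $O(n)$ cosets of the kernel of a morphism $G\to\Z$, so this kernel has full growth rate.
	This reduces surface groups to free groups.
\end{itemize}

\begin{rema}
	Several ideas come from earlier work.
	Crossing the interval in small steps inside a graph of large girth is the strategy of \cite{Cou25,Tim26,CLWY26}, where a step is a subdivision.
	Joining finite graphs by long paths and taking the union is done in \cite{LWY25}.
	Exhausting a normal subgroup with abelian quotient is the treatment of surfaces in \cite{CLWY26}.
	Kim and Lim \cite{KL18} study the effect of a new edge on the entropy of a metric graph.
	For a fixed non-elementary subgroup, the bound $C_He^{n\omega_H}$ on the number of orbit points is classical \cite{Coo93}, and Lederle \cite{Led25} uses it to control the gluing of Stallings graphs.
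	Our proof of \eqref{eqn:intro} is related to the supermultiplicativity arguments for such bounds, see for instance \cite{DPPS11}.
	What we add is the uniformity of the constant and its use described above.
\end{rema}

% -------------------------------------------------------
\section{Growth of cosets}
\label{sec:cosets}
% -------------------------------------------------------

\begin{nota}
	Throughout the article, $G$ acts properly by isometries on a proper, geodesic, $\delta$-hyperbolic space $X$.
	Thus the Gromov product $\gro xyt=\frac12[d(x,t)+d(y,t)-d(x,y)]$ satisfies the four point inequality
	\begin{equation}
	\label{eqn:four}
		\gro xzt\geq\min\{\gro xyt,\gro yzt\}-\delta,\quad\forall x,y,z,t\in X.
	\end{equation}
	Inside a distance or a Gromov product, an element $g\in G$ stands for the point $go$.
	We write $\norm g=d(o,g)$, $B(g,r)=\{h\in G : d(g,h)\leq r\}$ and $B(r)=B(1,r)$.
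	The set $B(g,r)=gB(r)$ is finite, and its cardinality does not depend on $g$.
\end{nota}

\heading{Convex-cocompact action}
Until the end of Section~\ref{sec:surface} the action is convex-cocompact, so $\omega_G$ is finite.
Fix a finite generating set of $G$.
The Morse Lemma \cite[Chapter~III.H, thm~1.7]{BH99} provides $D\geq0$ with the following property.
For all $g,h\in G$, the image in $X$ of the vertex set of a geodesic of the Cayley graph from $g$ to $h$ is at Hausdorff distance at most $D$ from any geodesic $[go,ho]$.

\begin{prop}
\label{res:cosets}
	There is $C>0$ such that for every subgroup $H$ of $G$, all $x,y\in G$ and every integer $n\geq1$,
	\begin{equation*}
		\#\bigl(xHy\cap B(n)\bigr)\leq Cn^2e^{n\omega_H}.
	\end{equation*}
\end{prop}

\begin{proof}
	Let $L=D+2\delta+1$ and $b=\#B(2L+2\delta+1)$.
	After translating by $x^{-1}$, we have to bound the non-decreasing function
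	\begin{equation*}
		f(n)=\max_{x,y\in G}\#\bigl(Hy\cap B(x,n)\bigr).
	\end{equation*}
	Fix $n\geq1$.
	For $u,v\in G$, draw an arrow $u\to v$ if $d(u,v)\leq n$ and $\gro ovu\leq L$.
	In other words, an arrow is a step which hardly backtracks towards $o$.
	We make two observations.

	\smallskip
	(a) \emph{Given $u$, the elements of $B(u,n)$ which receive no arrow from $u$ lie in a single ball $B(u',n-1)$.}
	If there is such an element $v$, then $\norm u\geq\gro ovu>L$.
	Let $p$ be the point at distance $L$ from $uo$ on a geodesic $[uo,o]$, and choose $u'\in G$ with $d(u',p)\leq D$.
	These choices do not involve $v$.
	As $\gro pou=L$, inequality \eqref{eqn:four} gives $\gro pvu\geq L-\delta$.
	Hence
	\begin{equation*}
		d(u',v)\leq D+d(p,v)\leq D+L+n-2(L-\delta)=n-1.
	\end{equation*}

	(b) \emph{Each $v$ receives at most $bn$ arrows.}
	If $u\to v$, then $\gro ouv=d(u,v)-\gro ovu\geq d(u,v)-L$.
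	For two arrows $u_1\to v$ and $u_2\to v$, inequality \eqref{eqn:four} therefore gives $\gro{u_1}{u_2}v\geq\min_i d(u_i,v)-L-\delta$, that is
	\begin{equation*}
		d(u_1,u_2)\leq|d(u_1,v)-d(u_2,v)|+2L+2\delta.
	\end{equation*}
	So for each $j\in\{1,\dots,n\}$, at most $b$ arrows $u\to v$ satisfy $j-1\leq d(u,v)\leq j$.

	\smallskip
	Now choose $x,y$ realizing $f(n)$, and let $Y=Hx\cup Hy$.
	Since $d(x,hy)=d(y,h^{-1}x)$, every element of either coset has $f(n)$ elements of the other coset within distance $n$.
	By (a), every element of $Y$ sends at least $f(n)-f(n-1)$ arrows into $Y$.
	Counting the arrows from $Y\cap B(r)$ to $Y$ with the help of (b), we get
	\begin{equation*}
		\bigl(f(n)-f(n-1)\bigr)\,\#\bigl(Y\cap B(r)\bigr)\leq bn\,\#\bigl(Y\cap B(r+n)\bigr),\quad\forall r\geq0.
	\end{equation*}
	We apply this $k$ times, starting from $r=\norm x$, and obtain
	\begin{equation*}
		\left(\frac{f(n)-f(n-1)}{bn}\right)^k
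		\leq\#\bigl(Y\cap B(\norm x+kn)\bigr)
		\leq2\,\#\bigl(H\cap B(2\norm x+\norm y+kn)\bigr).
	\end{equation*}
	Taking $k$-th roots and letting $k\to\infty$ yields $f(n)-f(n-1)\leq bne^{n\omega_H}$.
	This holds for all $n\geq1$, and $f(0)\leq b$.
	By summation, $f(n)\leq2bn^2e^{n\omega_H}$.
\end{proof}

\begin{coro}
\label{res:union}
	If $H$ is the union of subgroups $H_1\subset H_2\subset\cdots$ of $G$, then $\omega_H=\sup_k\omega_{H_k}$.
\end{coro}

\begin{proof}
	Let $\omega$ be the supremum, so that $\omega\leq\omega_H$.
	The finite set $H\cap B(n)$ lies in some $H_k$, hence has at most $Cn^2e^{n\omega}$ elements.
	Thus $\omega_H\leq\omega$.
\end{proof}

% -------------------------------------------------------
\section{Growth spectrum of free groups}
\label{sec:free}
% -------------------------------------------------------

In this section $G=F$ is free and the generating set is a basis $S$.
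If a concatenation $w_1w_2$ of words is reduced, then $w_1o$ is $D$-close to $[o,w_1w_2o]$, so $\norm{w_1w_2}\geq\norm{w_1}+\norm{w_2}-2D$.
By induction, every reduced concatenation satisfies
\begin{equation}
\label{eqn:additive}
	\norm{w_1\cdots w_k}\geq\sum_{i=1}^k\bigl(\norm{w_i}-2D\bigr).
\end{equation}

\heading{Stallings graphs}
By a \emph{graph} we mean a finite connected graph immersed in the bouquet of circles indexed by $S$, as in \cite{Sta83}.
Concretely, each oriented edge $e$ has a label in $S^{\pm1}$, the reverse edge $\bar e$ has the inverse label, and distinct edges with the same origin have distinct labels.
An edge is always added or deleted together with its reverse.
Non-backtracking paths read reduced words.
A \emph{reduced loop} at a vertex $u$ is a non-empty, non-backtracking path from $u$ to $u$.

The labels of the closed paths at $u$ in a graph $\Gamma$ form a finitely generated subgroup $H(\Gamma,u)$ of $F$, whose non-trivial elements are read on the reduced loops at $u$.
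Changing $u$ conjugates this subgroup, so we may write $\omega(\Gamma)$ for its growth rate.
If every label occurs on an edge leaving every vertex, then $H(\Gamma,u)$ has finite index and $\omega(\Gamma)=\omega_F$.

\begin{lemm}
\label{res:edge}
	For every $\epsilon>0$ there is an integer $N\geq1$ with the following property.
	Let $\Gamma'$ be a graph obtained from a graph $\Gamma$ by adding an edge $e$ with origin $u\in\Gamma$.
	If every reduced loop at $u$ in $\Gamma'$ has at least $N$ edges, then $\omega(\Gamma')\leq\omega(\Gamma)+\epsilon$.
\end{lemm}

\begin{proof}
	With $C$ as in Proposition~\ref{res:cosets}, choose an integer $m\geq1$ such that
	\begin{equation*}
		q:=4Ce^{(\omega_F+\epsilon)(2D+1)}\sum_{n>m}n^2e^{-\epsilon n}<1.
	\end{equation*}
	Let $N$ exceed the word length of every element of $B(m)$.

	Write $H=H(\Gamma,u)$ and $H'=H(\Gamma',u)$.
	If $e$ ends at a new vertex, then $H'=H$.
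	Otherwise, let $g\in F$ be the element read along $e$ followed by some path in $\Gamma$ back to $u$.
	Let $W$ be the set of labels of those reduced loops at $u$ in $\Gamma'$ which visit $u$ only at their two ends.
	Such a loop can use $e$ only as its first edge, and $\bar e$ only as its last edge.
	Hence
	\begin{equation*}
		W\subset H\cup gH\cup Hg^{-1}\cup gHg^{-1}.
	\end{equation*}
	Moreover $W$ is disjoint from $B(m)$, by the choice of $N$.
	Let $s=\omega_H+\epsilon$.
	Grouping together the elements with $n-1<\norm w\leq n$, we get from Proposition~\ref{res:cosets}
	\begin{equation*}
		\sum_{w\in W}e^{-s(\norm w-2D)}\leq\sum_{n>m}4Cn^2e^{n\omega_H}e^{-s(n-1-2D)}\leq q.
	\end{equation*}
	By cutting a reduced loop at each visit to $u$, we write any element of $H'$ as a reduced concatenation of words in $W$.
	So \eqref{eqn:additive} gives $\cP_{H'}(s)\leq\sum_{k\geq0}q^k<\infty$, whence $\omega_{H'}\leq s$.
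\end{proof}

\begin{prop}
\label{res:extension}
	Let $\Gamma$ be a graph, let $\alpha$ satisfy $\omega(\Gamma)<\alpha<\omega_F$, and let $\epsilon>0$.
	Then $\Gamma$ is contained in a graph $\Gamma'$ such that $\alpha-\epsilon\leq\omega(\Gamma')<\alpha$.
\end{prop}

\begin{proof}
	We may assume that $\epsilon\leq\omega_F-\alpha$.
	Let $N$ be given by Lemma~\ref{res:edge}.
	Since $\omega(\Gamma)<\omega_F$, there are a vertex $v$ of $\Gamma$ and a letter $a\in S^{\pm1}$ such that no edge labelled $a$ leaves $v$.

	By residual finiteness, $F$ has a finite quotient in which all non-trivial reduced words of length less than $N$ survive.
	Let $\Theta$ be its Cayley graph with respect to $S$.
	Reduced loops in $\Theta$ have at least $N$ edges, and $\omega(\Theta)=\omega_F$.
	Delete from $\Theta$ one edge labelled $a$, and call its terminal vertex $v'$.
	This edge lies on a cycle labelled by a power of $a$, so the remaining graph $\Theta_0$ is connected.
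	By Lemma~\ref{res:edge}, $\omega(\Theta_0)\geq\omega_F-\epsilon\geq\alpha$.

	Join $\Gamma$ to $\Theta_0$ by a new path from $v$ to $v'$ labelled $a^N$.
	The label $a$ was missing at $v$, and $a^{-1}$ was missing at $v'$, so the result $\Sigma$ is again a graph in our sense.
	A reduced loop in $\Sigma$ at a vertex of $\Theta_0$ either stays in $\Theta_0$ or runs through the whole new path.
	In both cases it has at least $N$ edges.

	Start with the union of $\Gamma$ and the new path, whose growth rate is $\omega(\Gamma)<\alpha$.
	Add the edges of $\Theta_0$ one at a time, always choosing an edge whose origin is already present.
	By Lemma~\ref{res:edge}, each step raises the growth rate by at most $\epsilon$.
	The process ends with $\Sigma$, and $\omega(\Sigma)\geq\omega(\Theta_0)\geq\alpha$.
	It suffices to take for $\Gamma'$ the last graph of the sequence whose growth rate is less than $\alpha$.
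\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for free groups]
	The values $0$ and $\omega_F$ are the growth rates of the trivial group and of $F$.
	Let $0<\alpha<\omega_F$.
	Starting from a single vertex $u$, Proposition~\ref{res:extension} produces graphs $\Gamma_1\subset\Gamma_2\subset\cdots$ with $\alpha-1/k\leq\omega(\Gamma_k)<\alpha$.
	The subgroups $H(\Gamma_k,u)$ are free and finitely generated, and their growth rates converge to $\alpha$.
	By Corollary~\ref{res:union}, their union has growth rate exactly $\alpha$.
\end{proof}

% -------------------------------------------------------
\section{The surface case}
\label{sec:surface}
% -------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:main} for surface groups]
	There is nothing to prove if $\omega_G=0$.
	Otherwise $G$ has exponential growth, so the surface, orientable or not, is hyperbolic.
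	We use three classical facts.
	There is an epimorphism $\phi\colon G\to\Z$.
	Infinite index subgroups of $G$ are free, being fundamental groups of non-compact surfaces.
	Finitely generated subgroups of $G$ are quasi-isometrically embedded, since their action on $\mathbb H^2$ is geometrically finite and has no parabolic element \cite[Chapter~10]{Bea83}.

	Let $K=\ker\phi$.
	The elements of $B(n)$ have word length $O(n)$, so $\phi$ takes $O(n)$ values on $B(n)$.
	Applying Proposition~\ref{res:cosets} to the corresponding cosets of $K$, we get $\#B(n)=O(n^3e^{n\omega_K})$.
	Hence $\omega_K=\omega_G$.

	Exhaust $K$ by finitely generated subgroups $K_1\subset K_2\subset\cdots$.
	By Corollary~\ref{res:union}, $\omega_{K_i}$ converges to $\omega_G$.
	Each $K_i$ is free and acts convex-cocompactly on $X$, so the free case applies to it.
	Thus every $\alpha\in[0,\omega_G)$ is the growth rate of a subgroup, and is a limit of growth rates of finitely generated free subgroups.
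	The remaining value $\omega_G$ is realized by $G$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

% -------------------------------------------------------
\section{General actions}
\label{sec:general}
% -------------------------------------------------------

We now work under the assumptions of Theorem~\ref{thm:general}, and write $s=\omega_\cF$.
Once Theorem~\ref{thm:main} has been applied to the members of $\cF$, it only remains to realize $s$ and to bound it from below.

\subsection{Hyperbolic geometry}

Let $\bar X=X\cup\partial X$, and denote by $\Lambda(H)$ the limit set of a subgroup $H$.
We use the following standard facts.
\begin{itemize}
	\item[(F1)] If $Y,Z\subset X$ have no common accumulation point in $\partial X$, then $\gro yzo$ is bounded on $Y\times Z$.
	\item[(F2)] The set $\Lambda(G)$ is infinite.
	If two open sets $U,V\subset\bar X$ meet $\Lambda(G)$, then some hyperbolic element of $G$ has its attracting point in $U$ and its repelling point in $V$ \cite[thm~2R]{Tuk94}.
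	Its large powers map $\bar X\setminus V$ into $U$.
	\item[(F3)] A non-elementary convex-cocompact subgroup $H$ with $\Lambda(H)=\Lambda(G)$ has finite index.
	Indeed, $G$ then preserves the union of the geodesic lines with endpoints in $\Lambda(H)$, which lies in a bounded neighborhood of $Ho$.
\end{itemize}
The next lemma is the usual estimate on broken geodesics, compare \cite[lem~1]{AL06}.

\begin{lemm}
\label{res:chain}
	Let $h_1,\dots,h_k\in G$ and $c_1,\dots,c_k\geq0$.
	Suppose that $\norm{h_j}>2c_j+2\delta$ for all $j$, and that $\gro{h_j^{-1}}{h_{j+1}}o\leq\min\{c_j,c_{j+1}\}$ for $j<k$.
	Then
	\begin{equation*}
		\norm{h_1\cdots h_k}\geq\sum_{j=1}^k\bigl(\norm{h_j}-2c_j-2\delta\bigr).
	\end{equation*}
\end{lemm}

\begin{proof}
	Let $g_j=h_1\cdots h_j$ and $t_j=\gro{g_{j-1}^{-1}}{h_j}o$, so that $\norm{g_j}=\norm{g_{j-1}}+\norm{h_j}-2t_j$.
	It suffices to prove that $t_j\leq c_j+\delta$.
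	We have $t_1=0$.
	If $t_j\leq c_j+\delta$, then $\gro{h_j^{-1}}{g_j^{-1}}o=\norm{h_j}-t_j>c_j+\delta$.
	By \eqref{eqn:four}, the minimum of this product and $t_{j+1}$ is at most $\min\{c_j,c_{j+1}\}+\delta$.
	Hence $t_{j+1}\leq c_{j+1}+\delta$.
\end{proof}

\subsection{The upper endpoint}

As in \cite{Git99}, we pass to finite index subgroups before combining them.

\begin{prop}
\label{res:endpoint}
	Some subgroup of $G$ has growth rate $s$.
\end{prop}

\begin{proof}
	We may assume that no member of $\cF$ has growth rate $s$.
	Choose $H_1,H_2,\ldots\in\cF$ with $0<\omega_{H_i}<s$ and $\omega_{H_i}\to s$.
	These subgroups have infinite index.
	Choose pairwise disjoint open sets $U_1,U_2,\ldots\subset\bar X$ which meet $\Lambda(G)$.
	By (F2) and (F3), we can conjugate $H_i$ so that $\Lambda(H_i)\subset U_i$.
	By (F1), there is $c_i$ such that $\gro hzo\leq c_i$ for all $h\in H_i$ and $z\in X\setminus U_i$.

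	All but finitely many $h\in H_i$ satisfy $ho\in U_i$ and $\norm h>2c_i+2\delta$.
	Moreover $\cP_{H_i}(s)$ is finite and $H_i$ is residually finite.
	After replacing $H_i$ by a finite index subgroup, we may therefore assume that these two conditions hold for every $h\neq1$, and that
	\begin{equation*}
		\sum_{h\in H_i\setminus\{1\}}e^{-s(\norm h-2c_i-2\delta)}\leq3^{-i}.
	\end{equation*}
	Let $H$ be generated by all the $H_i$.
	Each element of $H$ is a product of non-trivial elements of the $H_i$, with consecutive factors taken from different subgroups.
	Lemma~\ref{res:chain} applies to such products, so $\cP_H(s)\leq\sum_{k\geq0}2^{-k}$.
	Hence $\omega_H\leq s$, while $\omega_H\geq\sup_i\omega_{H_i}=s$.
\end{proof}

\subsection{The lower bound}

We are going to show that $\cP_G(2s)$ is finite.
The weak inequality $s\geq\omega_G/2$ was obtained by means of Schottky subgroups by Mercat \cite{Mer16}.
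Ours are generated by conjugates of two fixed elements, in the spirit of the classical lower bound for normal subgroups.
The final estimate is modelled on the recurrence criterion of Nash-Williams \cite{NW59}.

By (F2) and (F1), there are hyperbolic elements $f_1,f_2\in G$ and $c\geq2\delta$ such that $\gro{f_1^m}{f_2^n}o\leq c-2\delta$ for all $m,n\in\Z$.
In this subsection we let $L=2c+2\delta$.
After taking powers, we may assume that $\norm{f_i^m}\geq L+|m|$ for $m\neq0$.
By Lemma~\ref{res:chain}, $f_1$ and $f_2$ freely generate a member of $\cF$, so $s>0$.

\heading{Antichains}
For $a,g\in G$, say that $a$ \emph{hides} $g$ if $\gro oga\leq L$.
This is equivalent to each of the inequalities
\begin{equation}
\label{eqn:hide}
	\gro ago\geq\norm a-L,\qquad\norm g\geq\norm a-2L+\norm{a^{-1}g}.
\end{equation}
An \emph{antichain} is a subset of $G$ in which no element hides another one.
Every $Z\subset G$ contains an antichain which hides all elements of $Z$.
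Indeed, list $Z$ by non-decreasing norm, and keep each element which is not hidden by one already kept.
The result is an antichain because $\gro oab\geq\gro oba$ when $\norm b\geq\norm a$.
For $a\in G$ and $A\subset G$ we set
\begin{equation*}
	\mu(a)=e^{-2s\norm a},\qquad
	\mu(A)=\sum_{a\in A}\mu(a),\qquad
	E(A)=\sum_{a,b\in A}\mu(a)\mu(b)e^{2s\gro abo}.
\end{equation*}

\begin{lemm}
\label{res:energy}
	There is $K>0$ such that every antichain $A$ satisfies $\mu(A)^2\leq E(A)\leq K^2$.
\end{lemm}

\begin{proof}
	The first inequality is clear.
	For the second one we may assume that $A$ is finite and non-empty.
	Let $\rho=\max_{a\in A}\norm a$ and $\ell=\max_i\norm{f_i}$.
	By \eqref{eqn:four}, for each $a\in A$ there is $f_a\in\{f_1,f_2\}$ such that $\gro{a^{-1}}{f_a^m}o\leq c-\delta$ for all $m\in\Z$.
	If $b\in A\setminus\{a\}$, then $\gro{a^{-1}}{a^{-1}b}o=\gro oba>L$.
	It follows that $\norm{a^{-1}b}>L$ and, by \eqref{eqn:four} again, that $\gro{a^{-1}b}{f_a^m}o\leq c$.

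	A non-trivial reduced word in the elements $af_aa^{-1}$, for $a\in A$, has the form
	\begin{equation*}
		h=a_1\Bigl[f_{a_1}^{m_1}\,(a_1^{-1}a_2)\,f_{a_2}^{m_2}\cdots(a_{k-1}^{-1}a_k)\,f_{a_k}^{m_k}\Bigr]a_k^{-1},
		\qquad a_j\neq a_{j+1},\quad m_j\neq0.
	\end{equation*}
	Lemma~\ref{res:chain}, applied to the bracket with all constants equal to $c$, gives $\norm h\geq\sum_j|m_j|-2\rho$.
	So these elements freely generate a subgroup $H\in\cF$.

	Let $M_t$ be the symmetric matrix indexed by $A$ with zero diagonal and other entries $e^{-t(d(a,b)+\ell)}$.
	When all $m_j$ equal $1$, we have $\norm h\leq2\rho+\ell+\sum_{j<k}(d(a_j,a_{j+1})+\ell)$.
	Hence the entries of $\sum_kM_t^k$ are at most $e^{t(2\rho+\ell)}\cP_H(t)$, which is finite for $t>s$.
	So $M_t$ has operator norm at most $1$ for $t>s$, and by continuity for $t=s$.
	Evaluating the quadratic form of $M_s$ on the vector $(e^{-s\norm a})_{a\in A}$ gives
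	\begin{equation*}
		E(A)-\mu(A)=\sum_{a\neq b}e^{-s(\norm a+\norm b+d(a,b))}\leq e^{s\ell}\mu(A).
	\end{equation*}
	With $K=1+e^{s\ell}$ we get $E(A)\leq K\mu(A)\leq K\sqrt{E(A)}$, whence the result.
\end{proof}

\begin{prop}
\label{res:half}
	The series $\cP_G(2s)$ converges.
\end{prop}

\begin{proof}
	Fix an integer $k\geq1$ and let $R_0=2L+1$.
	For $j=1,\dots,k$ in turn, choose an antichain in $G\setminus B(R_{j-1})$ which hides all of this set.
	By Lemma~\ref{res:energy} it can be split as $A_j\sqcup T_j$, where $A_j$ is finite and $\mu(T_j)\leq k^{-2}$.
	Then choose $R_j\geq R_{j-1}$ with $A_j\subset B(R_j-1)$.
	Let $T=\bigcup_jT_j$, so that $\mu(T)\leq1/k$.
	Let $Z$ be the set of elements outside $B(R_k)$ which are hidden by no element of $T$, and let $A\subset Z$ be an antichain hiding $Z$.

	We claim that $\mu(A)$ is small.
	For every $j$, each $a\in A$ is hidden by some $x_j(a)\in A_j$.
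	The Cauchy--Schwarz inequality over the fibers of $x_j\colon A\to A_j$ gives
	\begin{equation}
	\label{eqn:cs}
		\mu(A)^2\leq\mu(A_j)\sum_{\substack{a,b\in A\\ x_j(a)=x_j(b)}}\mu(a)\mu(b)e^{2s\norm{x_j(a)}}.
	\end{equation}
	If $x_j(a)=x_j(b)$, then $\norm{x_j(a)}\leq\gro abo+L+\delta$ by \eqref{eqn:hide} and \eqref{eqn:four}.
	For fixed $a$, the numbers $\norm{x_j(a)}$ differ pairwise by at least $1$.
	Summing \eqref{eqn:cs} over $j$ and comparing with a geometric series, we get from Lemma~\ref{res:energy}
	\begin{equation*}
		k\,\mu(A)^2\leq K\,\frac{e^{2s(L+\delta)}}{1-e^{-2s}}\,E(A)\leq\frac{K^3e^{2s(L+\delta)}}{1-e^{-2s}}.
	\end{equation*}
	The last bound is independent of $k$.
	We can thus choose $k$ so that $q=e^{4sL}\mu(A\cup T)<1$.

	Every $g\notin B(R_k)$ is hidden by some $a\in A\cup T$, and then $\norm{a^{-1}g}\leq\norm g-1$ by \eqref{eqn:hide}.
	By iteration, every $g\in G$ can be written $g=a_1\cdots a_ng'$ with $a_i\in A\cup T$, $g'\in B(R_k)$ and $\norm g\geq\sum_i(\norm{a_i}-2L)$.
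	Therefore $\cP_G(2s)\leq\#B(R_k)\sum_{n\geq0}q^n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	A finitely generated subgroup of a member of $\cF$ is again in $\cF$.
	Theorem~\ref{thm:main}, applied to each member of $\cF$, therefore gives the first assertion and shows that $[0,s)\subset\Spec(G,X)$.
	Proposition~\ref{res:endpoint} completes the second assertion.
	By Proposition~\ref{res:half} we have $\omega_G\leq2s$, and equality is impossible if the action is divergent.
\end{proof}

\end{document}
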